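# Coupling of Conditional Particle Filters: Optimal Meeting Times and Unbounded Measurement Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacob, Lindsten and Schön showed that coupled conditional particle filters yield unbiased estimators of smoothing expectations, with finite variance, when the measurement density is bounded and the test function has more than two moments. For models whose transitions can be simulated but not evaluated, the best available guarantee of a short meeting time requires the number of particles $N$ to grow exponentially with the time horizon $T$. We introduce a coupling of the same Markov kernel that also uses simulation only, and whose expected cost is a bounded number of filter runs. Under strong mixing, its meeting time $\tau$ satisfies $\log \mathbb E[\tau-1]=O(T/N)$ for all $N\ge2$ and $T\geq 1$. This order is optimal among all couplings, and we obtain a corresponding variance bound for every square-integrable test function. We then remove the bound on the measurement density, for the original coupling as well as the new one. After a small change of initialization, the estimator has finite expected cost in every model and is unbiased for every integrable test function. Its variance is finite under an explicit moment condition, which is also necessary in a class of models. With the original initialization, the expected cost can be infinite.

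## 1 Introduction

A state space model describes a latent Markov process $(x_t)_{t\ge0}$ in $\mathbb X\subset\mathbb R^{d_x}$, with initial distribution $m_0$ and transition kernel $f$, which may depend on time. Given this process, the observations $y_1,\dots,y_T$ are independent, with finite densities $g(y_t|x_t)$. We fix the observations and assume throughout that $0<p(y_{1:t})<\infty$ for $1\le t\le T$. The smoothing problem is to compute the integral $\pi(h)$ of a test function $h$ under $\pi(dx_{0:T})=p(dx_{0:T}|y_{1:T})$. We suppose that we can sample from $m_0$ and $f$ and evaluate $g$, but we never evaluate a transition density.

The conditional particle filter with $N\ge2$ particles (Andrieu et al., 2010) is a Markov kernel on trajectories that leaves $\pi$ invariant. Jacob, Lindsten and Schön (2016, 2020) couple two copies of it and apply the debiasing technique of Glynn and Rhee (2014). This gives an estimator $H$ of $\pi(h)$, available once the two chains meet, at a time $\tau$. Their Theorem 3.1 states that $H$ is unbiased with finite variance. It assumes a bounded measurement density, a condition on the coupled resampling scheme, convergence of the expectations of $h$ along the chain, and bounded moments of order $2+\delta$.

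Two questions remain. The first is how $N$ must grow with $T$. Linear growth is enough for the kernel to mix in a bounded number of steps (Lindsten et al., 2015; Andrieu et al., 2018). For the meeting time, however, the best guarantee we know requires $N$ of order $T2^T$ under strong mixing (Lee et al., 2020). We construct a coupling for which

$$
\exp\Big(\frac{T+1}{\lambda N}\Big)\;\le\;\mathbb E[\tau]-1\;\le\;\exp\Big(\frac{5\lambda(T+1)}{N}\Big)\qquad\text{for all }N\ge2,\ T\ge1, \tag{1}
$$

where $\lambda$ is the strong mixing constant. The lower bound assumes that $m_0$ has no atoms, and it holds for every coupling.

The second question is whether the measurement density has to be bounded. Lee et al. (2020) expected the method to remain valid without that assumption. We prove this after restricting the initial trajectories. We also show that, without a restriction, $\mathbb E[\tau]$ can be infinite.

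Section 2 describes the couplings and related work, Section 3 states the results, and Section 4 concludes. The proofs are in the appendices.

## 2 Coupled conditional particle filters

### 2.1 Conditional and doubly conditional filters

Let $Z=p(y_{1:T})$, $G_0=1$ and $G_t(\cdot)=g(y_t|\cdot)/p(y_t|y_{1:t-1})$. If $m$ is the law of the latent trajectory, then $\pi(dx)=m(dx)\prod_tG_t(x_t)$. The letters $x,\tilde x,\xi$ denote trajectories along which every $G_t$ is positive. Such trajectories have full $\pi$-measure, and the algorithms return no others.

The bootstrap particle filter draws $x_0^1,\dots,x_0^N$ from $m_0$ and uses normalized weights $w_t^k\propto G_t(x_t^k)$. At time $t+1$, each particle independently selects an ancestor with probabilities $w_t^{1:N}$ and moves from it according to $f$. At the end, an index is drawn from $w_T^{1:N}$ and its ancestral trajectory is returned. The likelihood estimator and its normalized version are

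$$
\hat Z=\prod_{t=1}^T\frac1N\sum_{k=1}^Ng(y_t|x_t^k),\qquad L=\hat Z/Z .
$$

A run in which all weights vanish has $\hat Z=0$ and returns nothing.

The *conditional* filter given $x$ fixes $x_t^N=x_t$ at all times, with ancestor index $N$. The other particles, called free, evolve as above. We write $P(x,\cdot)$ for the law of the returned trajectory. The kernel $P$ is $\pi$-reversible (Chopin and Singh, 2015; Andrieu et al., 2018, Theorem 1(a)). We call the returned trajectory *fresh* if its ancestral line never uses the index $N$.

The *doubly conditional* filter given $(x,\xi)$ also fixes $x_t^{N-1}=\xi_t$, which leaves $N-2$ free particles. In all three filters, $\hat Z$ is computed from all $N$ particles. We write $\mathsf E$, $\mathsf E_x$ and $\mathsf E_{x,\xi}$ for the three expectations, and set

$$
c=(1-1/N)^{T+1},\qquad \kappa(x,\xi)=c\,\mathsf E_{x,\xi}[1/L].
$$

The function $\kappa$ is symmetric. It is finite because $L\ge N^{-T}\prod_tG_t(x_t)$.

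The following changes of measure come from Andrieu et al. (2010) and Andrieu et al. (2018), respectively. The latter use the doubly conditional filter as a tool of analysis.

**Lemma 2.1.** *Let $X'$ be the returned trajectory. For measurable $\varphi\ge0$,*

$$
\mathsf E\big[\varphi(X',\hat Z);\ \hat Z>0\big]=\int\pi(d\xi)\,\mathsf E_\xi\big[\varphi(\xi,\hat Z)/L\big], \tag{2}
$$

$$
\mathsf E_x\big[\varphi(X',\hat Z);\ X'\text{ fresh}\big]=c\int\pi(d\xi)\,\mathsf E_{x,\xi}\big[\varphi(\xi,\hat Z)/L\big]. \tag{3}
$$

In particular, the fresh part of $P(x,\cdot)$ has density $\kappa(x,\cdot)$ with respect to $\pi$.

### 2.2 The Rhee–Glynn estimator

By a *coupling* we mean a Markov kernel that maps $(x,\tilde x)$ to a pair $(X',\tilde X')$ with marginals $P(x,\cdot)$ and $P(\tilde x,\cdot)$, and with $X'=\tilde X'$ if $x=\tilde x$.

Draw $X^{(0)}$ and $\tilde X^{(0)}$ independently from an initial distribution $\mu$, and draw $X^{(1)}\sim P(X^{(0)},\cdot)$. For $n\ge2$, obtain $(X^{(n)},\tilde X^{(n-1)})$ by applying the coupling to $(X^{(n-1)},\tilde X^{(n-2)})$. Let $\tau=\inf\{n\ge2:X^{(n)}=\tilde X^{(n-1)}\}$ and

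$$
H_j=h(X^{(j)})+\sum_{n=j+1}^{\tau-1}\big\{h(X^{(n)})-h(\tilde X^{(n-1)})\big\},\qquad H=H_0 .
$$

We write $\bar h=h-\pi(h)$.

Jacob et al. (2016) take $\mu$ to be the law of the output of a particle filter, and use what we call a *stepwise coupling*. The two conditional filters are initialized and propagated with common random numbers. The pairs of ancestors are drawn independently across particles from a coupling of the two weight vectors $w,\tilde w$, and the final pair of indices is drawn in the same way. This coupling of weights must give probability at least $w^i\tilde w^i$ to each pair $(i,i)$, and must be diagonal when $w=\tilde w$. Index-coupled resampling is the main example.

### 2.3 Trajectory coupling

Our coupling does not try to keep two particle systems close. It runs one conditional filter to the end and offers the resulting trajectory $\xi$ to the other chain. Ideally, a fresh $\xi$ would be accepted with probability $\min\{1,\kappa(\tilde x,\xi)/\kappa(x,\xi)\}$. This ratio is intractable, so we compare likelihood estimators from doubly conditional filters, in at most $K\ge1$ rounds.

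**Algorithm 1: Attempt$(x,\tilde x)$.**

1. Run the conditional filter given $x$, obtaining a trajectory $\xi$ and a likelihood estimator $\hat Z_1$. If $\xi$ is not fresh, return $(\xi,\text{failure})$.
2. Draw $U$ uniformly on $(0,1)$. For $k=1,\dots,K$:
   - If $k\ge2$, obtain a likelihood estimator $\hat Z_k$ from a new doubly conditional filter given $(x,\xi)$.
   - Obtain a likelihood estimator $\tilde Z_k$ from a new doubly conditional filter given $(\tilde x,\xi)$.
   - If $\sum_{i=1}^k(1/\hat Z_i-1/\tilde Z_i)\le U/\hat Z_1$, return $(\xi,\text{success})$.
3. Return $(\xi,\text{failure})$.

**Algorithm 2: Trajectory coupling given $(x,\tilde x)$.**

1. If $x=\tilde x$, draw $X'\sim P(x,\cdot)$ and return $(X',X')$.
2. Run Attempt$(x,\tilde x)$ and call its trajectory $X'$. On success, return $(X',X')$.
3. Otherwise, run Attempt$(\tilde x,x)$ independently until the first failure. Call the trajectory of that last attempt $\tilde X'$, and return $(X',\tilde X')$.

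Step 3 is correct only if successful attempts produce the same measure in both directions. The stopping rule in Algorithm 1 is designed to give this symmetry exactly. Let $L_1,L_2,\dots$ and $\tilde L_1,\tilde L_2,\dots$ be independent copies of $L$ under $\mathsf E_{x,\xi}$ and $\mathsf E_{\tilde x,\xi}$ respectively, and define

$$
q_k(\xi)=c\,\mathbb E\Big[\min\Big(\frac1k\sum_{i=1}^k\frac1{L_i},\ \frac1k\sum_{i=1}^k\frac1{\tilde L_i}\Big)\Big]. \tag{4}
$$

**Lemma 2.2.** *Algorithm 2 is a coupling, and $\mathbb P(X'=\tilde X'\in d\xi)\ge q_K(\xi)\pi(d\xi)$. The expected number of filters that it runs is at most $6+4\sum_{k=1}^{K-1}\{1-\pi(q_k)\}$.*

By the law of large numbers, $q_K\to\min\{\kappa(x,\cdot),\kappa(\tilde x,\cdot)\}$ as $K\to\infty$. Suppose that $m_0$ has no atoms and $x_0\ne\tilde x_0$. Then outputs that are not fresh cannot contribute to a meeting under any coupling, so the meeting probability converges to that of a maximal coupling.

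### 2.4 Existing approaches

For the index-coupled filter with bounded $g$, Lee et al. (2020) prove that the one-step meeting probability is $1-O(1/N)$ for fixed $T$, and $1-O(T2^T/N)$ under strong mixing. When the transition density can be evaluated, backward sampling does much better. Under strong mixing and with a sufficiently large fixed $N$, it gives meeting times of order $T$ (Lee et al., 2020) and of order $\log T$ (Karjalainen et al., 2024). These methods do not apply in our setting.

Middleton et al. (2019) couple a different kernel, particle independent Metropolis–Hastings, which also needs only simulation. They assume bounded weights and $2+\delta$ moments, and study the regime $N\propto T$ through a log-normal approximation. Deligiannidis et al. (2024) treat that kernel with unbounded weights, mainly in the setting of importance sampling. General results for meeting times with polynomial tails are given by Middleton et al. (2020) and Douc et al. (2022). They take a bound on the meeting time as a hypothesis.

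Algorithm 2 has the form of the rejection sampler for maximal couplings (Thorisson, 2000; Jacob, O'Leary and Atchadé, 2020). The first-passage rule in Algorithm 1 is in the spirit of extra head schemes (see Holroyd and Peres, 2005). Its analysis uses a version of a random walk identity of Kac (1954) and Spitzer (1956).

## 3 Theoretical properties

For $0\le t\le u\le T$, define

$$
Q_{t,u}(x_t)=\mathbb E_m\Big[\prod_{i=t}^uG_i(x_i)\,\Big|\,x_t\Big].
$$

For $t\ge1$ this equals $p(y_{t:u}|x_t)/p(y_{t:u}|y_{1:t-1})$. It integrates to one under the predictive distribution of $x_t$, which is $m_0$ for $t=0$.

### 3.1 Dependence on the number of particles and the time horizon

**Assumption 1.** $\alpha:=\max_{t\le u}\sup Q_{t,u}<\infty$.

For fixed $T$, this is equivalent to the boundedness of each $g(y_t|\cdot)$. The constant $\alpha\ge1$ is the one used by Andrieu et al. (2018) to control the mixing of $P$.

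**Theorem 3.1.** *Let Assumption 1 hold and use the trajectory coupling, with any $N\ge2$ and $K\ge1$. Put*

$$
\theta=\Big(\frac{N-1}{N+\frac52(\alpha-1)}\Big)^{T+1},\qquad\varepsilon=\frac{K}{K+1}\,\theta .
$$

*(a) For all $x,\tilde x$, we have $\mathbb P(X'=\tilde X'\in d\xi)\ge\varepsilon\,\pi(d\xi)$. Hence $\mathbb P(\tau>n)\le(1-\varepsilon)^{n-1}$ for every $n\ge1$ and every $\mu$. One coupled step runs at most $14+8(K-1)(1-\theta)$ filters on average.*

*(b) If $\mu\le M\pi$ and $h\in L^p(\pi)$ with $1\le p<\infty$, then every $H_j$ is unbiased and*

$$
\|H_j-h(X^{(j)})\|_p\le\frac{2M^{1/p}(1-\varepsilon)^{j/p}}{1-(1-\varepsilon)^{1/p}}\,\|\bar h\|_{L^p(\pi)} .
$$

*In particular, $\mathbb V[H]\le25M\varepsilon^{-2}\,\mathbb V_\pi[h]$ for $h\in L^2(\pi)$.*

*(c) For $K=\lceil N/(T+1)\rceil$, we have $\varepsilon\ge\exp\{-5\alpha(T+1)/N\}$, and one coupled step runs at most $14+20\alpha$ filters on average.*

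The usual strong mixing condition makes these constants independent of $T$, and allows the original initialization.

**Assumption 2.** There are finite constants such that $f(\cdot|v)\le\lambda_ff(\cdot|v')$ and $g(y_t|v)\le\lambda_g\,g(y_t|v')$ at all times and for all $v,v'\in\mathbb X$. We write $\lambda=\lambda_f\lambda_g$.

**Corollary 3.2.** *Let Assumption 2 hold, and let $\mu$ be the law of the output of a particle filter. The trajectory coupling with $K=\lceil N/(T+1)\rceil$ runs at most $14+20\lambda$ filters per step on average and satisfies the upper bound in (1). For every $h\in L^2(\pi)$, the estimator $H$ is unbiased and*

$$
\mathbb V[H]\le25\exp\{14\lambda^2(T+1)/N\}\,\mathbb V_\pi[h].
$$

*If $m_0$ has no atoms, every coupling satisfies the lower bound in (1).*

Thus, for such models, a number of particles of order $T$ is necessary and sufficient for bounded expected meeting times. With $N=T+1$, any square-integrable function of the whole trajectory has an unbiased estimator with variance $O(\mathbb V_\pi[h])$ and expected cost $O(T^2)$. The bounds also match when $N$ is much larger than $T$, where $\mathbb E[\tau]-2$ has exact order $T/N$.

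### 3.2 Unbounded measurement densities

We now drop Assumptions 1 and 2. The influence of a reference trajectory is measured by

$$
W(x)=1+\sum_{r\ge1}\ \sum_{0\le t_1<\dots<t_r\le T}N^{-r}\prod_{i=1}^r\ \max_{t_i\le u<t_{i+1}}Q_{t_i,u}(x_{t_i}),\qquad t_{r+1}=T+1 .
$$

This function is finite $\pi$-almost everywhere, because each marginal of $\pi$ is absolutely continuous with respect to the corresponding predictive distribution. It is bounded under Assumption 1.

In two cases, $W$ lies between two positive multiples of the simpler function

$$
G^+(x)=\prod_{t=1}^T\max\{1,G_t(x_t)\}.
$$

The first is when the functions $p(y_t|x_{t-1})$ are bounded, so that $Q_{t,u}$ is at most a multiple of $G_t$. The second is when the model is *static*, meaning that $x_t=x_0$ for all $t$, so that $Q_{t,u}=G_t\cdots G_u$. In both cases the lower bound comes from the term indexed by $\{t:G_t(x_t)>1\}$.

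The *guarded initialization* repeats the particle filter until its output satisfies

$$
\hat Z\ge z\qquad\text{and}\qquad\max_{1\le t\le T}g(y_t|x_t)\le d .
$$

Here $z>0$ and $d<\infty$ are any fixed thresholds for which the acceptance probability $\rho$ is positive. This holds for all small $z$ and large $d$. By (2), the resulting law satisfies $\mu\le M\pi$ with $M=Z/(z\rho)$.

**Theorem 3.3.** *Consider any model, any $N\ge2$, and either a stepwise coupling or a trajectory coupling. With the guarded initialization:*

*(a) $\mathbb E[\tau]<\infty$. If $p>1$ and $\pi(W^{p-1})<\infty$, then $\mathbb E[\tau^p]<\infty$.*

*(b) For every $h\in L^1(\pi)$, $H$ is integrable and $\mathbb E[H]=\pi(h)$.*

*(c) If also $\pi(W\bar h^2)<\infty$, then $\mathbb V[H]<\infty$, and the partial sums defining $H$ converge in $L^2$.*

*For fixed $h$ and $p$, the same conclusions hold with $\mu=\delta_x$ for $\pi$-almost every $x$. For an arbitrary $\mu$, the finiteness of $\mathbb E[\tau]$ and statements (b) and (c) hold provided that*

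$$
\sup_{n\ge0}\mathbb E\big[W(X^{(n)})^r+|h(X^{(n)})|^{2+\delta}\big]<\infty\quad\text{for some }\delta>0,\ r>2+4/\delta. \tag{5}
$$

When $g$ is bounded, (5) is the moment condition of Jacob et al. (2016), imposed from $n=0$ so that it covers the first terms of $H$. Their theorem is then recovered, and their series for $\mathbb E[H^2]$ is the limit of the second moments of the partial sums. With the guard and bounded $g$, the condition in (c) is simply $h\in L^2(\pi)$.

The next result shows that the moment conditions cannot be weakened in general, and that the guard cannot simply be omitted.

**Proposition 3.4.** *(a) Consider a static model in which $m_0$ has no atoms and $m(G^+)<\infty$. Use either kind of coupling, with the guarded initialization. For $p>1$, $\mathbb E[\tau^p]<\infty$ if and only if $\pi(W^{p-1})<\infty$. For $h\in L^1(\pi)$, $\mathbb V[H]<\infty$ if and only if $\pi(W\bar h^2)<\infty$.*

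*(b) There is a model with $T=2$ in which initialization by an unguarded particle filter gives $\mathbb E[\tau]=\infty$, for every $N\ge2$ and every coupling.*

For the trajectory coupling, the linear scaling also extends to unbounded densities.

**Proposition 3.5.** *Use the trajectory coupling with any $K$. If $\mu\le M\pi$ and $\bar W=\pi(W)<\infty$, then*

$$
\mathbb E[\tau]\le1+8\bar W^2(2\bar W+M)/c .
$$

*Moreover, $\mathbb V[H]$ is bounded in terms of $1/c$, $M$ and $\pi\{W^2(1+|\bar h|)^3\}$ only.*

To apply this, let $A_t=\max_{u\ge t}Q_{t,u}$, so that $W(x)\le\prod_t\{1+A_t(x_t)/N\}$. If $\mathbb E_\pi[A_t(x_t)|x_{0:t-1}]\le a$ for all $t$, then $\bar W\le e^{a(T+1)/N}$. Also $1/c\le e^{2(T+1)/N}$.

The initialization is controlled by the same quantity. By (2) and Lemma B.1 below, $\mathsf E[L]=1$ and $\mathsf E[L^2]\le\bar W$. The Paley–Zygmund inequality then gives $\rho\ge1/(5\bar W)$ for $z\le Z/2$ and $d$ large. If $a$, $T/N$ and $Z/z$ stay bounded, so does $\mathbb E[\tau]$.

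### 3.3 Practical considerations

Algorithms 1 and 2 require no knowledge of $Z$, $\alpha$ or $\lambda$. They use no common random numbers, so the simulator may consume a random number of random variables. The doubly conditional filters return only a likelihood estimator and need not store ancestral lines.

In every model, one coupled step runs at most $4K+2$ filters on average, so $\mathbb E[\tau]<\infty$ implies a finite expected cost. The choice $K=1$ already gives $\varepsilon=\theta/2$ with at most six filters on average. Larger values of $K$ bring the meeting probability close to one when $N$ is much larger than $T$. As with the usual rejection sampler for maximal couplings, step 3 of Algorithm 2 is then rare but long, and our cost bounds concern the mean only.

The thresholds of the guard can be taken from a pilot run. Alternatively, one pilot trajectory can serve as the starting point of all replicates. Its law is absolutely continuous with respect to $\pi$ by (2), so Theorem 3.3 almost surely applies conditionally on it.

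## 4 Discussion

The conditional particle filter admits an implementable coupling whose meeting time has the optimal order in $N$ and $T$, without evaluation of the transition density. The validity of the Rhee–Glynn smoother does not depend on a bound on the measurement density, provided that the chains are suitably started.

Theorem 3.3 covers the original coupling, but the rates in Theorem 3.1 concern the new one only. We make no claim about the scaling of index-coupled resampling. The condition $\pi(W\bar h^2)<\infty$ is shown to be necessary only in the static models of Proposition 3.4. We have not compared the couplings numerically.

**Appendices.** Appendix A establishes the validity of the trajectory coupling. Appendix B proves Theorem 3.1 and Corollary 3.2, Appendix C proves Theorem 3.3 and Proposition 3.5, and Appendix D proves Proposition 3.4.

## Appendix A. Validity of the trajectory coupling

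### A.1 Proof of Lemma 2.1

Fix indices $b_0,\dots,b_T\in\{1,\dots,N-1\}$, and restrict the law of the conditional filter to the event that they form the selected ancestral line. Write $\xi_t=x_t^{b_t}$. The draws along this line, including the final selection, contribute the factor

$$
m(d\xi)\prod_{t=0}^Tw_t^{b_t}=\frac{\pi(d\xi)}{N^{T+1}L}.
$$

The remaining factors form the law of a filter in which $x_t$ is fixed at index $N$ and $\xi_t$ at index $b_t$. Relabelling the particles at each time turns this into the doubly conditional filter, and leaves $\hat Z$ unchanged. Summing over the $(N-1)^{T+1}$ lines gives (3). Without a reference trajectory there are $N^{T+1}$ lines, and the same computation gives (2). ∎

### A.2 Proof of Lemma 2.2

We first show that, if $S_k$ are the partial sums of independent, identically distributed, integrable variables, then

$$
\mathbb E\Big[\Big(\min_{1\le k\le K}S_k\Big)^+\Big]=\frac1K\,\mathbb E[S_K^+]. \tag{6}
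$$

Extend the first $K$ increments periodically, so that $S_0=0$ and $S_{j+K}=S_j+S_K$. We claim that

$$
\sum_{j=0}^{K-1}\Big(\min_{1\le k\le K}S_{j+k}-S_j\Big)^+=S_K^+ .
$$

If $S_K\le0$, every term vanishes. If $S_K>0$, put $\underline S_j=\min_{i\ge j}S_i$. The term indexed by $j$ is $(\underline S_{j+1}-S_j)^+=\underline S_{j+1}-\underline S_j$, so the sum is $\underline S_K-\underline S_0=S_K$. This proves the claim. The $K$ terms have the same distribution, and (6) follows.

Now consider Attempt$(x,\tilde x)$, with the variables of all $K$ rounds generated in advance. Let $a_i=Z/\hat Z_i$, $\tilde a_i=Z/\tilde Z_i$ and $S_k=\sum_{i\le k}(a_i-\tilde a_i)$. Given these variables and a fresh $\xi$, the attempt fails if and only if $Ua_1<\min_kS_k$. Since $S_1<a_1$, this event has probability $(\min_kS_k)^+/a_1$.

By (3), on the fresh event the law of $(\xi,\hat Z_1)$ is $c\,\pi(d\xi)$ times the doubly conditional law of $\hat Z_1$, weighted by $a_1$. The two factors $a_1$ cancel. Hence

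$$
\mathbb P(\text{fresh, failure, trajectory in }d\xi)=c\,\pi(d\xi)\,\mathbb E\Big[\Big(\min_{1\le k\le K}S_k\Big)^+\Big],
$$

where on the right the increments are the independent variables $1/L_i-1/\tilde L_i$.

Apply (6), and subtract the result from the fresh part $c\,\pi(d\xi)\,\mathbb E[K^{-1}\sum_i1/L_i]$. Since $a-(a-b)^+=\min(a,b)$, we obtain

$$
\mathbb P(\text{success, trajectory in }d\xi)=q_K(\xi)\,\pi(d\xi). \tag{7}
$$

This measure is unchanged when $x$ and $\tilde x$ are exchanged. Its mass $\pi(q_K)$ is less than one, because the reference trajectory is returned with positive probability.

Let $x\ne\tilde x$. Clearly $X'\sim P(x,\cdot)$. Step 3 is reached with probability $1-\pi(q_K)$, and then $\tilde X'$ has law $\{P(\tilde x,\cdot)-q_K\pi\}/\{1-\pi(q_K)\}$. Adding the contribution (7) of step 2 gives $\tilde X'\sim P(\tilde x,\cdot)$. The bound on the meeting measure follows from (7). When $x=\tilde x$, it follows from $q_K\le\kappa(x,\cdot)$.

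Step 3, when reached, makes $1/\{1-\pi(q_K)\}$ attempts on average. The expected total number of attempts is therefore two. An attempt runs one conditional filter and at most two further filters per round. By (7) with $k$ in place of $K$, it reaches round $k+1$ with probability at most $1-\pi(q_k)$. Its expected cost is thus at most $3+2\sum_{k<K}\{1-\pi(q_k)\}$ filters, in either direction. Wald's identity completes the proof. ∎

## Appendix B. Bounds in terms of $N$ and $T$

### B.1 Moments of the likelihood estimator

The first-moment expansion below follows Andrieu et al. (2018).

**Lemma B.1.** *We have $\mathsf E_x[L]\le W(x)$ and $\mathsf E_{x,\xi}[L]\le W(x)W(\xi)$. Under Assumption 1, $\mathsf E_{x,\xi}[L^2]\le\ell^2$, where*

$$
\ell=\Big(1+\frac{5(\alpha-1)}{2N}\Big)^{T+1}=\frac c\theta .
$$

*Proof.* Set $V_{-1,u}=1$ for $u\ge-1$, and for $0\le t\le u\le T$ set

$$
V_{t,u}=V_{t-1,t-1}\,\frac1N\sum_{k=1}^NQ_{t,u}(x_t^k).
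$$

Then $L=V_{T,T}$. Given the particles up to time $t-1$, the free particles at time $t$ are independent and identically distributed. Since $Q_{t-1,u}(v)=G_{t-1}(v)\int Q_{t,u}\,df(\cdot|v)$, the conditional mean of $Q_{t,u}$ at a free particle is $V_{t-1,u}/V_{t-1,t-1}$. This also holds for $t=0$, where the mean is one. Therefore

$$
\mathsf E_{x,\xi}[V_{t,u}]\le\mathsf E_{x,\xi}[V_{t-1,u}]+\frac{Q_{t,u}(x_t)+Q_{t,u}(\xi_t)}N\,\mathsf E_{x,\xi}[V_{t-1,t-1}].
$$

Iterating, with $t_{r+1}=T+1$, gives

$$
\mathsf E_{x,\xi}[L]\le1+\sum_{r\ge1}\sum_{t_1<\dots<t_r}N^{-r}\prod_{i=1}^r\big\{Q_{t_i,t_{i+1}-1}(x_{t_i})+Q_{t_i,t_{i+1}-1}(\xi_{t_i})\big\}.
$$

After expanding the products, each term is indexed by two disjoint sets of times, those assigned to $x$ and those assigned to $\xi$. It is at most the product of the terms of $W(x)$ and $W(\xi)$ indexed by these sets. This proves the bound $W(x)W(\xi)$. The proof with one reference trajectory is the same.

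Under Assumption 1, the two reference particles contribute at most $2\alpha$ to the sum defining $V_{t,u}$, and $Q_{t,u}^2\le\alpha Q_{t,u}$. The conditional expectation of $N^2V_{t,u}^2$ is thus at most

$$
4\alpha^2V_{t-1,t-1}^2+5\alpha(N-2)V_{t-1,t-1}V_{t-1,u}+(N-2)(N-3)V_{t-1,u}^2 .
$$

Let $v_t=\max_{u\ge t}\mathsf E_{x,\xi}[V_{t,u}^2]$, so that $v_{-1}=1$. By the Cauchy–Schwarz inequality,

$$
N^2v_t\le\big\{N^2+(5N-2)(\alpha-1)+4(\alpha-1)^2\big\}v_{t-1}\le\big\{N+\tfrac52(\alpha-1)\big\}^2v_{t-1}.
$$

Hence $v_T\le\ell^2$. ∎

Let $\bar L_k$ and $\bar L_k'$ be the averages of $L_{1:k}$ and $\tilde L_{1:k}$. Jensen's inequality, applied to the averages in (4) and then to the expectation, gives

$$
q_k(\xi)\ge\frac c{\mathbb E[\max(\bar L_k,\bar L_k')]} . \tag{8}
$$

Combining Jensen's inequality and (8) with Lemma B.1, we have in every model

$$
\kappa(x,\xi)\ge\frac c{W(x)W(\xi)},\qquad q_k(\xi)\ge\frac c{\{W(x)+W(\tilde x)\}W(\xi)} . \tag{9}
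$$

### B.2 Proof of Theorem 3.1

(a) Let $\Delta(\xi)=\ell-\mathsf E_{x,\xi}[L]$. By Lemma B.1, $\Delta\ge0$ and

$$
\mathbb V[\bar L_k]\le\frac{\ell^2-(\ell-\Delta)^2}{k}\le\frac{2\ell\Delta}k .
$$

We bound $\mathbb E(\bar L_k-\ell)^+$ in two ways. The first applies $(v-\Delta)^+\le v^2/(4\Delta)$ to $v=\bar L_k-\mathbb E\bar L_k$; if $\Delta=0$, the variance vanishes and there is nothing to prove. The second uses that the expected positive part of a centred variable is at most half its standard deviation. They give

$$
\mathbb E(\bar L_k-\ell)^+\le\frac\ell{2k},\qquad\mathbb E(\bar L_k-\ell)^+\le\frac12\Big(\frac{2\ell\Delta(\xi)}k\Big)^{1/2}. \tag{10}
$$

The analogous bounds hold for $\bar L_k'$, and $\max(\bar L_k,\bar L_k')\le\ell+(\bar L_k-\ell)^++(\bar L_k'-\ell)^+$.

The first bound in (10), with (8), gives $q_K\ge c/\{\ell(1+1/K)\}=\varepsilon$. Lemma 2.2 then yields the minorization and the tail bound.

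For the cost, (3) gives $c\int\pi(d\xi)\,\mathsf E_{x,\xi}[1/L]\le1$. By Jensen's inequality, $\int\pi(d\xi)\,\mathsf E_{x,\xi}[L]\ge c$, that is, $\pi(\Delta)\le\ell(1-\theta)$. Integrate (8) over $\xi$, using Jensen's inequality and the second bound in (10):

$$
\pi(q_k)\ge\frac\theta{1+\sqrt{2(1-\theta)/k}},\qquad\text{so}\qquad1-\pi(q_k)\le1-\theta+\sqrt{2(1-\theta)/k}.
$$

With $\gamma=(K-1)(1-\theta)$, the sum over $1\le k<K$ is at most $\gamma+2\sqrt{2\gamma}\le2\gamma+2$. Lemma 2.2 gives the bound $14+8\gamma$.

(b) Let $R(x,\cdot)=P(x,\cdot)-\varepsilon\pi$. This is a non-negative kernel with $\pi R=(1-\varepsilon)\pi$. By (a), $\mathbb P(X'\in\cdot\,,\ X'\ne\tilde X')\le R(x,\cdot)$, and likewise for $\tilde X'$. By induction, for $n\ge1$,

$$
\mathbb P(X^{(n)}\in\cdot\,,\ \tau>n)\le\mu PR^{n-1},\qquad\mathbb P(\tilde X^{(n-1)}\in\cdot\,,\ \tau>n)\le\mu R^{n-1}.
$$

Both measures are at most $M(1-\varepsilon)^{n-1}\pi$. Hence

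$$
\|h(X^{(n)})-h(\tilde X^{(n-1)})\|_p\le2\{M(1-\varepsilon)^{n-1}\}^{1/p}\|\bar h\|_{L^p(\pi)} .
$$

Summing over $n>j$ proves the inequality, and shows that the series for $H_j$ converges in $L^1$. Its partial sum up to $n$ has expectation $\mu P^n(h)$. Moreover $|\mu P^n(\bar h)|=|\mu R^n(\bar h)|\le M(1-\varepsilon)^n\pi(|\bar h|)\to0$, so $H_j$ is unbiased.

For the variance bound, use $\|\bar h(X^{(0)})\|_2\le M^{1/2}\|\bar h\|_{L^2(\pi)}$, together with $1-\sqrt{1-\varepsilon}\ge\varepsilon/2$ and $1+4/\varepsilon\le5/\varepsilon$.

(c) We have $1+1/K\le e^{(T+1)/N}$. Since $N-1\ge N/2$, we also have $1/\theta\le e^{(5\alpha-3)(T+1)/N}$. This gives the bound on $\varepsilon$. The cost bound follows from $K-1\le N/(T+1)$ and $1-\theta\le5\alpha(T+1)/(2N)$. ∎

### B.3 Proof of Corollary 3.2

Assumption 2 gives $Q_{t,u}(v)\le\lambda Q_{t,u}(v')$ for all $v,v'$, so $\alpha\le\lambda$. Theorem 3.1 then gives the cost bound and $\mathbb E[\tau]-1\le1/\varepsilon\le e^{5\lambda(T+1)/N}$.

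By (2), $\mu$ has density $x\mapsto\mathsf E_x[1/L]$ with respect to $\pi$. In the notation of Lemma B.1, $L=\prod_{t=0}^TV_{t,T}/V_{t-1,T}$. Dropping the reference particle gives $V_{t,T}/V_{t-1,T}\ge(1-1/N)\bar r$. Here, given the past, $\bar r$ is an average of $N-1$ independent variables with mean one and values in $[1/\lambda,\lambda]$.

Since $1/\bar r=2-\bar r+(1-\bar r)^2/\bar r$, the conditional mean of $1/\bar r$ is at most $1+\lambda^2/(N-1)$. Multiplying over $t$ shows that $\mu\le M\pi$ with

$$
M=\exp\Big\{\frac{(1+\lambda^2)(T+1)}{N-1}\Big\}\le\exp\Big\{\frac{4\lambda^2(T+1)}N\Big\}.
$$

Unbiasedness and the variance bound follow from Theorem 3.1(b).

For the lower bound, condition on all particle locations in a conditional filter. The ancestor indices and the final index are then independent. The ancestor of a free particle $x_{t+1}^k$ equals $i$ with probability proportional to $w_t^if(x_{t+1}^k|x_t^i)$, where densities are taken with respect to $f(\cdot|v)$ for one fixed $v$. By Assumption 2, each of the $T+1$ selections along the returned line picks the index $N$ with probability at least $1/(\lambda N)$. Thus the output is fresh with probability at most

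$$
\{1-1/(\lambda N)\}^{T+1}\le e^{-(T+1)/(\lambda N)} .
$$

An output that is not fresh has the same time-zero state as the reference.

Under any coupling, each $X^{(n)}$ is independent of $\tilde X^{(0)}$, whose time-zero state has no atoms. Almost surely, then, no $X^{(n)}$ has that time-zero state. So $\tau-1$ is at least the number of steps that the second chain takes to change its time-zero state. The mean of this number is at least $e^{(T+1)/(\lambda N)}$. ∎

## Appendix C. Validity without a bound on the measurement density

### C.1 Meeting probabilities

Let $D_d=\{x:\max_{t\ge1}g(y_t|x_t)\le d\}$.

**Lemma C.1.** *For either kind of coupling, there are sets $D$, with $\pi(D)$ arbitrarily close to one, such that $\varepsilon_D:=\inf_{x,\tilde x\in D}\mathbb P(X'=\tilde X')>0$. Moreover, $\inf_{x\in D_d}P(1/W)(x)>0$ for every $d$.*

*Proof.* For the trajectory coupling, take $D=\{W\le b\}$. Then (9) gives

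$$
\varepsilon_D\ge c\,\pi(1/W)/(2b). \tag{11}
$$

For a stepwise coupling, take $D=D_d$. Choose $b\ge1$ such that the set $E=\{\xi:1/b\le g(y_t|\xi_t)\le b\text{ for all }t\ge1\}$ has $m(E)>0$. Consider the event that every free particle, in both systems, always selects its own index as ancestor, that all the resulting trajectories lie in $E$, and that both final indices equal one.

On this event the free particles agree across the two systems. Each has normalized weight at least $w_*=1/\{Nb\max(b,d)\}$, so each prescribed pair of indices has conditional probability at least $w_*^2$. Hence, for $x,\tilde x\in D_d$,

$$
\mathbb P(X'=\tilde X'\in d\xi)\ge w_*^{2(N-1)T+2}\,m(E)^{N-2}\,\mathbf 1_E(\xi)\,m(d\xi).
$$

This proves the first statement. The right-hand side is also a lower bound for $P(x,d\xi)$, which does not depend on the coupling. The measures $m$ and $\pi$ are equivalent on $E$, so $1/W>0$ almost everywhere there. This proves the second statement. ∎

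### C.2 Regeneration blocks

Define

$$
\omega=\pi(1/W),\qquad s=c\,\omega/W,\qquad\nu(d\xi)=s(\xi)\pi(d\xi)/\pi(s).
$$

Then $s\le c\omega\le1$ and $\pi(s)=c\omega^2$. By (9), $R(x,\cdot)=P(x,\cdot)-s(x)\nu$ is a non-negative kernel. It is $\pi$-reversible, since both of its terms are.

We split the chain as in Nummelin (1978). From $x$, it either regenerates, with probability $s(x)$ and next state drawn from $\nu$, or moves according to $R(x,\cdot)$. Regenerations cut the chain into blocks. Write $Y_0,\dots,Y_{\sigma-1}$ for the first block and $B(\varphi)=\sum_{n<\sigma}\varphi(Y_n)$. Below, a subscript on $\mathbb E$ or $\mathbb P$ indicates the starting point or starting law of this chain.

**Lemma C.2.** *For all $x$ and integers $k\ge1$, $\mathbb E_x[B(s)^k]\le k!$. Under $\nu$, $\sigma$ is almost surely finite. For $\varphi\ge0$ and $p\ge1$,*

$$
\mathbb E_\nu[B(\varphi)]=\frac{\pi(\varphi)}{\pi(s)},\qquad\mathbb E_\nu[B(\varphi)^p]\le C_p\,\frac{\pi(\varphi^ps^{1-p})}{\pi(s)}, \tag{12}
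$$

*where $C_p$ depends only on $p$, and $C_2=2$.*

*Proof.* We have $\mathbb E_x[B(s)]=\mathbb P_x(\sigma<\infty)\le1$. The first claim follows by applying the Markov property repeatedly to

$$
B(s)^k\le k!\sum_{n_1\le\dots\le n_k<\sigma}s(Y_{n_1})\cdots s(Y_{n_k}).
$$

The function $u(x)=\mathbb P_x(\sigma=\infty)$ satisfies $Ru=u$, and $\pi R=(1-s)\pi$. Hence $\pi(su)=0$, so $u=0$ $\pi$-almost everywhere.

Under $\nu$, the block equals $(\xi^0,\dots,\xi^j)$ with probability

$$
\pi(s)^{-1}s(\xi^0)\,\pi(d\xi^0)\,R(\xi^0,d\xi^1)\cdots R(\xi^{j-1},d\xi^j)\,s(\xi^j).
$$

By reversibility, for any $n\le j$ this equals

$$
\frac{\pi(d\xi^n)}{\pi(s)}\,\big[R(\xi^n,d\xi^{n-1})\cdots R(\xi^1,d\xi^0)s(\xi^0)\big]\,\big[R(\xi^n,d\xi^{n+1})\cdots R(\xi^{j-1},d\xi^j)s(\xi^j)\big].
$$

Summed over $n$ and $j-n$, the brackets are the laws of two independent blocks started at $\xi^n$. Let $\Lambda_1,\Lambda_2$ be the sums of $s$ over these two blocks. For $\psi\ge0$, we get

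$$
\mathbb E_\nu[B(s)^{p-1}B(\psi)]\le\frac1{\pi(s)}\int\pi(d\xi)\,\psi(\xi)\,\mathbb E_\xi[(\Lambda_1+\Lambda_2)^{p-1}],
$$

with equality for $p=1$. By the first claim, the last expectation is at most a constant $C_p$, with $C_2=2$. Finally, Hölder's inequality gives $B(\varphi)^p\le B(s)^{p-1}B(\varphi^ps^{1-p})$. ∎

### C.3 Proof of Theorem 3.3

**Step 1: the first block.** For any initial law $\mu'$, we have $\mu'P=\mu'R+\mu'(s)\nu$. So, for $\varphi\ge0$,

$$
\mathbb E_{\mu'P}[B(\varphi)^p]\le\mathbb E_{\mu'}[B(\varphi)^p]+\mathbb E_\nu[B(\varphi)^p]. \tag{13}
$$

The guarded law satisfies $\mu\le M\mathbf 1_{D_d}\pi$. By reversibility, $\nu P$ has density $Ps/\pi(s)$ with respect to $\pi$, and Lemma C.1 bounds this density away from zero on $D_d$. Hence $\mu\le C\,\nu P$ for some finite $C$. By (12) and (13),

$$
\pi(\varphi^pW^{p-1})<\infty\quad\Longrightarrow\quad\mathbb E_\mu[B(\varphi)^p]+\mathbb E_{\mu P}[B(\varphi)^p]<\infty. \tag{14}
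$$

For fixed $\varphi$ and $p$, (14) also holds for $\mu=\delta_x$ and $\pi$-almost every $x$, since $\nu$ and $\pi$ are equivalent. The next steps use the initialization only through the conclusion of (14), for $\varphi=1$ and $\varphi=|\bar h|$.

**Step 2: splitting the coupled chains.** Put $Y_n=X^{(n+1)}$, $\tilde Y_n=\tilde X^{(n)}$ and $\eta=\tau-1$. We add regeneration indicators retrospectively, as in Mykland et al. (1995). After each coupled transition, using an independent uniform variable, set $I_n=1$ with probability given by the density of $s(Y_n)\nu$ with respect to $P(Y_n,\cdot)$ at $Y_{n+1}$. Do the same for $\tilde Y$.

Let $\mathcal F_n$ be generated by $X^{(0)}$, both chains up to time $n$, and the indicators of the transitions completed by then. Each chain is a split chain with respect to $(\mathcal F_n)$, and $\eta$ is a stopping time.

Let $B_*(\varphi)$ be the sum of $\varphi$ over the first block of $Y$. When $I_n=1$, let $B_n(\varphi)$ be the sum over the block starting at $n+1$. Given $\mathcal F_n$, the event $I_n=1$ has probability $s(Y_n)$, and the new block then has the law of a block started from $\nu$. Hence, for any stopping time $\eta'$ and $\varphi\ge0$,

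$$
\mathbb E\sum_{n<\eta'}I_nB_n(\varphi)^p\le c\,\omega\,\mathbb E[\eta']\,\mathbb E_\nu[B(\varphi)^p]. \tag{15}
$$

Let $O_j(\varphi)$ be the sum of $\varphi(Y_n)$ from $n=j$ to the end of the block containing $j$. For finite $\eta'$,

$$
\sum_{n<\eta'}\varphi(Y_n)=B_*(\varphi)+\sum_{n<\eta'}I_nB_n(\varphi)-O_{\eta'}(\varphi). \tag{16}
$$

The same statements hold for $\tilde Y$, whose first block has length $\tilde\sigma$.

**Step 3: the mean meeting time.** Take $D$ from Lemma C.1 with $\pi(D^c)\le\omega/4$. By (12), (15) and (16),

$$
\mathbb E\sum_{n<\eta\wedge j}\mathbf 1_{D^c}(Y_n)\le\mathbb E[\sigma]+\frac{\pi(D^c)}\omega\,\mathbb E[\eta\wedge j]\le\mathbb E[\sigma]+\frac14\mathbb E[\eta\wedge j],
$$

and similarly for $\tilde Y$. Also,

$$
\varepsilon_D\,\mathbb E\sum_{n<\eta}\mathbf 1_{D\times D}(Y_n,\tilde Y_n)\le\sum_{n\ge0}\mathbb P(\eta=n+1)\le1 .
$$

At each time, either the pair is in $D\times D$ or one of the chains is outside $D$. Adding the three bounds, rearranging and letting $j\to\infty$ gives

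$$
\mathbb E[\eta]\le2\big(\varepsilon_D^{-1}+\mathbb E[\sigma]+\mathbb E[\tilde\sigma]\big). \tag{17}
$$

This holds for every starting law of the pair. It is finite by (14) with $p=1$.

**Step 4: higher moments.** Let $p>1$ and $\pi(W^{p-1})<\infty$. Put $\beta(x)=\mathbb E_x[\sigma]$ and

$$
\Theta=2\varepsilon_D^{-1}+2\max_{n<\eta}\beta(Y_n)+2\max_{n<\eta}\beta(\tilde Y_n).
$$

On $\{n<\sigma\}$ we have $\beta(Y_n)\le\mathbb E[\sigma|\mathcal F_n]$. By Doob's inequality, the maximum of $\beta$ over a block has $L^p$ norm at most $p/(p-1)$ times that of the block length. That norm is finite for the first blocks by (14), and for blocks started from $\nu$ by (12). Bounding the maximum over blocks by a sum of $p$-th powers, and arguing as in (15), we get $\Theta\in L^p$.

We conclude with the argument of Garsia (1973). The Markov property and (17) give $\mathbb E(\eta-n)^+\le\mathbb E[\Theta;\eta>n]$ for integers $n\ge0$. Since $\eta$ is an integer, the inequality extends to real $v\ge0$ in place of $n$. Multiply by $p(p-1)v^{p-2}$ and integrate over $(0,j)$:

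$$
\mathbb E[(\eta\wedge j)^p]\le p\,\mathbb E[\Theta\,(\eta\wedge j)^{p-1}].
$$

Hölder's inequality and monotone convergence give $\|\eta\|_p\le p\|\Theta\|_p$. This proves (a).

**Step 5: unbiasedness.** We have

$$
H-\pi(h)=\bar h(X^{(0)})+\sum_{n<\eta}\bar h(Y_n)-\sum_{n<\eta}\bar h(\tilde Y_n).
$$

Apply (16) with $\varphi=\bar h$ and $\eta'=\eta$. Each term is dominated by $B_*(|\bar h|)+\sum_{n<\eta}I_nB_n(|\bar h|)$, which is integrable by (12), (14) and (15).

Put $\hat h(x)=\mathbb E_x[B(\bar h)]$. By (12), $\nu(\hat h)=0$, so the middle term of (16) has conditional mean zero given $\mathcal F_0$. Also $\mathbb E[B_*(\bar h)|\mathcal F_0]=\hat h(Y_0)$ and $\mathbb E[O_\eta(\bar h)|\mathcal F_\eta]=\hat h(Y_\eta)$. Since $Y_\eta=\tilde Y_\eta$, the last contributions of the two chains cancel. Thus

$$
\mathbb E[H-\pi(h)\,|\,\mathcal F_0]=\bar h(X^{(0)})+\hat h(X^{(1)})-\hat h(\tilde X^{(0)}). \tag{18}
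$$

At every $x$ with $\mathbb E_x[B(|\bar h|)]<\infty$, conditioning on the first step gives

$$
\hat h=\bar h+R\hat h=\bar h+P\hat h. \tag{19}
$$

So the expectation of (18) is $\mu(\bar h+P\hat h-\hat h)=0$. This proves (b).

**Step 6: the variance.** Let $\pi(W\bar h^2)<\infty$, and put $\zeta_n=\mathbf 1\{n<\eta\}I_nB_n(\bar h)$. By (12) and (15), $\sum_n\mathbb E[\zeta_n^2]<\infty$, and $\mathbb E[\zeta_n|\mathcal F_n]=0$.

If $i<n$ and $I_n=1$, a block started at $i+1$ has ended by time $n$. On that event, $\zeta_i$ therefore agrees with an $\mathcal F_n$-measurable variable. It follows that the $\zeta_n$ are orthogonal, and their series converges in $L^2$.

Furthermore, for all $j$,

$$
|O_{\eta\wedge j}(\bar h)|\le B_*(|\bar h|)+\Big(\sum_{n<\eta}I_nB_n(|\bar h|)^2\Big)^{1/2},
$$

and the right-hand side is in $L^2$ by (14) and (15). By (16) and dominated convergence, $\sum_{n<\eta\wedge j}\bar h(Y_n)$ converges in $L^2$, and

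$$
\Big\|\sum_{n<\eta}\bar h(Y_n)\Big\|_2\le2\|B_*(|\bar h|)\|_2+2\big(\mathbb E[\eta]\,\mathbb E_\nu[B(|\bar h|)^2]\big)^{1/2}. \tag{20}
$$

The same holds for $\tilde Y$, and $\mu(\bar h^2)\le\mathbb E_\mu[B(|\bar h|)^2]$. This proves (c).

**Step 7: arbitrary initial laws.** Assume (5), and put $\varphi=1+|\bar h|$. By (13), it suffices to show that $\mathbb E_\mu[B(\varphi)^2]<\infty$, since Steps 3, 5 and 6 then apply.

Consider the split chain started from $\mu$. On $\{\sigma\ge n\}$, the Cauchy–Schwarz inequality gives

$$
n\le B(s)\cdot\frac1n\sum_{k<n}\frac1{s(Y_k)} .
$$

The first factor has all moments by Lemma C.2, and the second is bounded in $L^r$ by (5). Hence $\mathbb P_\mu(\sigma\ge n)=O(n^{-r'})$ for every $r'<r$. By the inequalities of Minkowski and Hölder,

$$
\|B(\varphi)\|_2\le\sum_{n\ge0}\|\varphi(Y_n)\|_{2+\delta}\,\mathbb P_\mu(\sigma>n)^{\delta/(4+2\delta)} .
$$

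Choosing $r'>2+4/\delta$ shows that the sum is finite. ∎

### C.4 Proof of Proposition 3.5

By Jensen's inequality, $\omega\ge1/\bar W$. The set $D=\{W\le4\bar W/\omega\}$ has $\pi(D^c)\le\omega/4$, and (11) gives $\varepsilon_D\ge c/(8\bar W^3)$.

Let $\varphi\ge1$ and $k\in\{1,2\}$. Apply the first identity in (12) to the function $x\mapsto\mathbb E_x[B(\varphi)^k]$, and use the Markov property and $\sigma\le B(\varphi)$:

$$
\mathbb E_\pi[B(\varphi)^k]\le\pi(s)\,\mathbb E_\nu[\sigma B(\varphi)^k]\le C_{k+1}\,\pi(\varphi^{k+1}s^{-k}). \tag{21}
$$

In particular, $\mathbb E_\pi[\sigma]\le2\pi(1/s)\le2\bar W^2/c$. Both $\mu$ and $\mu P$ are at most $M\pi$, so (17) gives $\mathbb E[\eta]\le16\bar W^3/c+8M\bar W^2/c$.

For the variance, insert this bound, (12), and (21) with $k=2$ and $\varphi=1+|\bar h|$ into (20). Each of $\bar W$, $1/\omega$ and $\pi(W\bar h^2)$ is at most $\pi(W^2\varphi^3)$, which proves the claim. ∎

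## Appendix D. Proof of Proposition 3.4

### D.1 Static models

Sufficiency is Theorem 3.3. For necessity, identify a trajectory with its constant value. An output that is not fresh equals the reference, so

$$
P(x,d\xi)=\kappa(x,\xi)\pi(d\xi)+\{1-e(x)\}\delta_x(d\xi),\qquad e(x)=\int\kappa(x,\xi)\pi(d\xi).
$$

In the doubly conditional filter, $L\ge N^{-T}\prod_{t\ge1}\{G_t(x)+G_t(\xi)\}$. Since $b/(a+b)\le\max(1,b)/\max(1,a)$ for $a,b>0$,

$$
e(x)\le N^T\int m(d\xi)\prod_{t=1}^T\frac{G_t(\xi)}{G_t(x)+G_t(\xi)}\le\frac{N^Tm(G^+)}{G^+(x)}\le\frac C{W(x)}. \tag{22}
$$

The second chain is independent of $X^{(1)}$, whose law has no atoms, so almost surely it never visits $X^{(1)}$. Thus $\tau$ is at least the holding time of the first chain at $X^{(1)}$, which has conditional mean $1/e(X^{(1)})$. The law of $X^{(1)}$ dominates $\mu(s)\nu$. By Jensen's inequality and (22),

$$
\mathbb E[\tau^p]\ge\mu(s)\,\nu(e^{-p})\ge\mu(s)\,C^{-p}\,\omega^{-1}\,\pi(W^{p-1}).
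$$

Now let $h\in L^1(\pi)$ and $\mathbb V[H]<\infty$. Then (18) is square integrable. Conditioning on $(X^{(0)},\tilde X^{(0)})$ shows that $\hat h\in L^2(P(x,\cdot))$ for $\mu$-almost every $x$. Since $P(x,\cdot)\ge s(x)\nu$, we get $\nu(\hat h^2)<\infty$.

By (19), $\bar h(x)=\int\{\hat h(x)-\hat h(\xi)\}\kappa(x,\xi)\pi(d\xi)$ for $\pi$-almost every $x$. The Cauchy–Schwarz inequality and the symmetry of $\kappa$ give

$$
\pi(\bar h^2/e)\le\iint\{\hat h(x)-\hat h(\xi)\}^2\kappa(x,\xi)\,\pi(dx)\,\pi(d\xi)\le4\,\pi(e\hat h^2).
$$

With (22), this yields $\pi(W\bar h^2)\le4C^2\omega\,\nu(\hat h^2)<\infty$. ∎

### D.2 An infinite expected meeting time

Let $m_0(da)=2a^{-3}da$ on $(1,\infty)$ and let $x_1=x_0$. Given $x_1=a$, let $x_2=a$ with probability $1/a$, and $x_2=1/a$ otherwise. Take $g(y_t|v)=v$ for $t=1,2$. For instance, $y_t=0$ may be a centred Gaussian observation with standard deviation proportional to $1/v$.

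Then $\mathbb E[x_1]=2$ and $\mathbb E[x_2|x_1]\le2$, so the likelihoods are finite. There are two trajectories starting at $a$: the *high* one $(a,a,a)$ and the *low* one $(a,a,1/a)$.

Consider a conditional filter whose reference starts at $a$. Let $\Sigma$ be the sum of the time-one particles that differ from $a$. Ancestors at time zero are uniform, so $\mathbb E[\Sigma]\le2N$. Given the time-one particles, a free particle at time two selects an ancestor different from $a$ with probability at most $\Sigma/a$. We obtain three bounds.

1. From the low trajectory, the time-zero state changes with probability at most $N\,\mathbb E[\Sigma]/a\le2N^2/a$.
2. From the low trajectory, the chain moves to the high one with probability at least $N^{-N}/a$. Indeed, all time-one particles equal $a$ with probability $N^{-(N-1)}$. The first particle is then high with probability $1/a$, and in that case it is selected with probability at least $1/N$.
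3. From the high trajectory, the chain moves with probability at most $5N^2/a^2$. Indeed, the expected unnormalized final weight of a free particle, on the event that its trajectory differs from the reference, is at most $1/a+2\,\mathbb E[\Sigma]/a\le5N/a$. The reference has final weight $a$.

By the first two bounds, the chain reaches the high trajectory before changing its time-zero state with a probability bounded below uniformly in $a$. By the third, the expected time to change the time-zero state is therefore at least $c_Na^2$ from either trajectory, for some $c_N>0$.

In the unguarded particle filter, all time-one particles descend from $x_0^1$ with probability $N^{-N}$, independently of its value. The law of the time-zero state of $X^{(0)}$ thus dominates $N^{-N}m_0$. This law has no atoms, and under any coupling the second chain is independent of $X^{(0)}$. The chains therefore cannot meet before the first one has changed its time-zero state. Hence

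$$
\mathbb E[\tau]\ge c_NN^{-N}\int_1^\infty a^2\cdot2a^{-3}\,da=\infty .\qquad∎
$$
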